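\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Alt}{\mathfrak A}
\DeclareMathOperator{\im}{Im}

\title{On the Order and the Monodromy of the Pole Dynamics\\
for Elliptic Finite-Gap Solutions of the KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the least order of a differential equation for a single pole of
an elliptic $g$-gap solution of the Korteweg--de Vries (KdV) equation,
$g\ge2$. Let $r$ be the dimension of the Zariski closure of the KdV flow in
the Jacobian. For every period lattice and a general phase (every phase if
$r=g$) the order is $r-1$. Moreover, the $N$ poles are the branches of one
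function of time, whose monodromy group is the alternating group $\Alt_N$.
For a lattice with transcendental $j$-invariant we prove that $r=g$ for all
but $O(N^{\lfloor 3g/2\rfloor+\varepsilon})$ of the spectral curves, whose
total number is at least $c_gN^{2g-1}$ for large $N$. The separation of the
pole dynamics into first-order equations, proposed by Korostil, therefore
holds for two gaps and in general fails for three or more.
\end{abstract}

\section{Introduction}

A finite-gap solution of the KdV equation $U_t=6UU'-U'''$ that is elliptic in
the space variable $z$ has the form
\begin{equation}
U(z,t)=2\sum_{i=1}^N\wp(z-\varphi_i(t))+C.\label{pot}
\end{equation}
Dubrovin and Novikov \cite{DN} integrated the case $N=3$. Airault, McKean and
Moser \cite{AMM} found the coupled system for the poles $\varphi_i$, and
Krichever \cite{Kr} integrated the ambient Calogero--Moser system. Treibich
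and Verdier \cite{TV} identified the families of pole configurations with
Jacobians. Later work constructs solutions by deforming solitons \cite{DS},
describes the configurations with collisions \cite{GUW,CKL}, and counts the
even solutions with two pairs of poles outside the half-periods \cite{T,CWW}.

Less is known about the individual functions $\varphi_i(t)$. The two-gap case
was studied by Enolskii and Eilbeck \cite{EE}. Korostil \cite{Ko} proposed
that for any number of gaps the system splits into equations
$\dot\varphi_i=X_i(\varphi_i)$, with $X_i$ algebraic in $\wp(\varphi_i)$, and
applied this to solutions with at most three gaps. We determine when such a
splitting exists and what takes its place otherwise.

Throughout, a $g$-gap solution has a smooth spectral curve $\Gamma$ of genus
$g\ge2$. It corresponds to a linear flow $D+zu+tv$ on the Jacobian $J$ of
$\Gamma$, and we call $D$ its phase. Let $\mathcal B$ be the smallest abelian
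subvariety of $J$ tangent to $u$ and $v$, and put
\[
r=\dim\mathcal B,\qquad 2\le r\le g.
\]
A Galilean transformation makes $\sum\varphi_i$ constant. We call the
resulting frame the rest frame.

\begin{theorem}\label{T1}
Let the solutions with spectral curve $\Gamma$ be elliptic, with $N$ poles in
a cell of their full period lattice $\Lambda$. There is a nonempty Zariski
open set of phases, equal to $J$ if $r=g$, for which the following hold in
the rest frame.
\begin{enumerate}
\item[(i)] The poles $\varphi_i(t)\in\CC/\Lambda$ are the branches of one
analytic function of $t\in\CC$. Its monodromy group is $\Alt_N$.
\item[(ii)] Each pole $\varphi$ satisfies a nontrivial polynomial equation
\[
Q\bigl(\wp(\varphi),\dot\varphi,\dots,\varphi^{(r-1)}\bigr)=0
\]
with constant coefficients. In no Galilean frame does it satisfy such an
equation of lower order, even with coefficients in $\CC(t)$.
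\item[(iii)] Any $r-1$ of the functions $\wp(\varphi_i)$ are algebraically
independent, and any $r$ of them are dependent.
\item[(iv)] If $N\ge4$, then $t,\varphi_1,\dots,\varphi_{N-1}$ are
algebraically independent over the field generated by all $\wp(\varphi_i)$
and all derivatives $\varphi_i^{(n)}$, $n\ge1$.
\end{enumerate}
\end{theorem}

The second theorem computes $r$. In it, spectral curves are counted up to a
shift of the spectral parameter, and $\Lambda$ need not be the full period
lattice.

\begin{theorem}\label{T2}
Let $j(\Lambda)$ be transcendental and $g\ge3$. Consider the spectral curves
of the $\Lambda$-periodic $g$-gap solutions with $N$ poles in a cell.
\begin{enumerate}
\item[(i)] For large $N$ there are at least $c_gN^{2g-1}$ such curves,
$c_g>0$. All but $O_{g,\varepsilon}(N^{\lfloor3g/2\rfloor+\varepsilon})$ of
them have $r=g$, for every $\varepsilon>0$.
\item[(ii)] For every $N\ge g(g+1)/2$ one of them has $r=g$ and full period
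lattice $\Lambda$.
\item[(iii)] One has $r=g$ for the Lam\'e potential $g(g+1)\wp(z)$, and for
all three-gap solutions with $N\le8$.
\end{enumerate}
\end{theorem}

Since $\lfloor3g/2\rfloor\le2g-2$, the exceptional proportion in (i) tends to
zero. The order of the equation for one pole is thus almost always $g-1$.
Part (iii) covers the range of $N$ treated for three gaps in \cite{Ko}.

For $g=2$ the covering studied in Section~\ref{secCA} is a square-tiled
surface. In that case its monodromy is known, and the use of Jordan's theorem
follows Zmiaikou \cite{Z}. The deformation from solitons and the period
conditions of Section~\ref{secB} appear, for real solutions, in \cite{DS}.
Small-gap expansions were used to prove nondegeneracy of KdV frequencies by
Bobenko and Kuksin \cite{BK}.

The paper is arranged in the following way. Section~\ref{secA} recalls the
finite-gap equations and derives a closed system for one pole. In
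Section~\ref{secB} we calculate the spectral curves for elongated lattices
and prove Theorem~\ref{T2}. Section~\ref{secC} proves Theorem~\ref{T1} and
applies it to two and three gaps.

\section{Finite-gap equations and general elliptic solutions}\label{secA}

Let $\Gamma$ be the curve $y^2=\prod_{j=0}^{2g}(E_j-E)$, and let
$\sigma=\sum E_j$. The corresponding solutions are given by Dubrovin's
equations for $g$ points $P_j=(\mu_j,y_j)$ of $\Gamma$ (see \cite{B}):
\begin{equation}
U=\sigma-2\sum_{j}\mu_j,\qquad
\mu_j'=\frac{2y_j}{\prod_{l\ne j}(\mu_j-\mu_l)},\qquad
\dot\mu_j=2(U+2\mu_j)\mu_j'.\label{dub}
\end{equation}
Put $\eta_s=E^s\,dE/(2y)$ for $0\le s<g$. By Lagrange interpolation,
(\ref{dub}) gives $\sum(P_j-\infty)=D+zu+tv$ in $J$, where
\begin{equation}
\eta_s(u)=\delta_{s,g-1},\qquad
\eta_s(v)=4\delta_{s,g-2}+2\sigma\delta_{s,g-1}.\label{uv}
\end{equation}

Let $W_n\subset J$ be the set of sums of $n$ classes $P-\infty$, with
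$W_0=\{0\}$ and $W_{-1}=\emptyset$. Let $\theta$ be a theta function with
divisor $\Theta=W_{g-1}$. The Its--Matveev formula reads
$U=-2\partial_z^2\log\theta(D+zu+tv)+\mathrm{const}$. We use the following
known fact \cite{SW,TV} (see also \cite[Section 1]{T}):
\begin{equation}
\operatorname{ord}_{z=0}\theta(\xi+zu)=\tfrac12n(n+1)\qquad
\text{for }\xi\in W_{g-n}\setminus W_{g-n-1}.\label{ord}
\end{equation}

The potential determines the points $P_j$. Hence $\omega$ is a period of $U$
exactly when $\omega u=0$ in $J$. If $\Lambda$ is the full period lattice,
$X=\CC/\Lambda$ is therefore an elliptic curve in $J$. By (\ref{ord}) no
translate of $X$ lies in $\Theta$. So the projection
\begin{equation}
f:\Theta\to A=J/X\label{f}
\end{equation}
is finite, of degree $N\ge g(g+1)/2\ge3$. The poles at time $t$ form its
fibre over the class of $D+tv$.

Let $X'\subset J$ be the connected component of the kernel of the restriction
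map $J\cong\operatorname{Pic}^0J\to\operatorname{Pic}^0X$. It is complementary
to $X$. The Galilean transformation $U\mapsto U(z+6ct,t)+c$ replaces $v$ by
$v+6cu$, so we can make $v$ tangent to $X'$. The pole divisors at different
times are then linearly equivalent, that is, $\sum\varphi_i$ is constant.
This is the rest frame.

Along a simple pole $z=\varphi(t)$ we have
$D+\varphi u+tv=\sum_{j=1}^{g-1}(P_j-\infty)$. Differentiating and using
(\ref{uv}), we obtain
\begin{equation}
\dot\varphi=4\sum_{j=1}^{g-1}\mu_j-2\sigma,\qquad
\dot\mu_j=\frac{8y_j}{\prod_{l\ne j,\ l<g}(\mu_j-\mu_l)}\quad(j<g).\label{one}
\end{equation}
Flows of this kind on the theta divisor are familiar (see \cite{AF}). Each
pole thus decouples from the others at the cost of $g-1$ auxiliary variables.
Theorems \ref{T1} and \ref{T2} show that this number usually cannot be lowered.

\section{A calculation of the spectral curves}\label{secB}

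Fix $g$ and $N$. In this section $\Lambda=\pi\ZZ+\pi\tau\ZZ$ and
$q=e^{2\pi i\tau}$, and $\Lambda$ need not be the full period lattice. We
find all spectral curves of $\Lambda$-periodic $g$-gap solutions with $N$
poles when $\im\tau$ is large.

\subsection{Position of the branch points}

\begin{lemma}\label{L1}
Let $0<\delta<1/2$ and let $\im\tau$ be large in terms of $\delta$ and $N$.
After a shift of $E$, each such curve has one branch point within $\delta$ of
$0$ and two within $\delta$ of each of $k_1^2,\dots,k_g^2$, for some integers
$1\le k_1<\dots<k_g\le2N$.
\end{lemma}

\begin{proof}
Take a potential with distinct poles, and shift $E$ so that $U$ has mean zero
over the period $\pi$. We have
$\wp(z)=\mathrm{const}+\sum_n\sin^{-2}(z+n\pi\tau)$. Hence, as
$\im\tau\to\infty$, $U$ tends to zero uniformly on the horizontal lines at
distance at least $\pi\im\tau/(6N)$ from the poles. Such lines exist.

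On such a line $-\partial^2+U$ is a perturbation of $-\partial^2$ of norm
less than $\delta$. Its periodic and antiperiodic eigenvalues therefore lie
in the $\delta$-discs about the squares $n^2$. Counted with algebraic
multiplicity, there is one in the disc $n=0$ and there are two in every other
disc. The branch points are the eigenvalues of odd multiplicity. This gives
the stated configuration, apart from the bound on $k_g$.

For a branch point $E_j$, the elliptic function
$\Phi=\prod_l(E_j-\mu_l(z))$ is the square of a solution of
$-\psi''+U\psi=E_j\psi$. It has at most double poles at the $\varphi_i$, and
so at most $2N$ zeros. Let $n$ be the winding number of $\Phi$ along a
horizontal period. It changes only when the line crosses a zero or a pole.
Its average over all heights is zero, because the mean of $\log|\Phi|$ is a
periodic function of the height with slope $-2n$. Hence $|n|\le2N$.

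Choose a line at distance at least $\pi\im\tau/(6N)$ from the zeros of $\Phi$
and the poles of $U$. On it, the expansion of $\Phi'/\Phi$ in cotangents
gives $\psi'/\psi=in+o(1)$ and $(\psi'/\psi)'=o(1)$. Thus
$E_j=U-\psi''/\psi=n^2+o(1)$.
\end{proof}

\subsection{Small-gap expansions}

Move the single branch point to $0$ and write the curve as
\[
y^2=-E\prod_{a=1}^g\bigl((E-\alpha_a)^2-8\alpha_as_a\bigr),\qquad
E=w^2,\quad\alpha_a=\kappa_a^2,
\]
with $\kappa_a$ near $k_a$ and $s_a$ near $0$. As $a$-cycles take small fixed
circles about the points $w=k_a$. Let $\Omega_a$ be the holomorphic
differential with period $2\pi i$ on the $a$th circle and $0$ on the others.
Let $B$ be the period matrix of the differentials $\Omega_a/2\pi i$, and write
\[
\Omega_a=2\bigl(K_aw^{-2}+V_aw^{-4}+\cdots\bigr)dw\qquad(w\to\infty).
\]
Then $J=\CC^g/(\ZZ^g+B\ZZ^g)$. By (\ref{uv}), $\pi u=\pm K$, and $u,v$ span
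the same plane as $K,V$. The functions $K$, $V$, $B_{ab}$ for $a\ne b$, and
$2\pi iB_{aa}-\log s_a$ are holomorphic in $(\kappa,s)$ near $(k,0)$
\cite[Chapter 3]{F}.

Outside the circles, $1/y$ equals its value at $s=0$ multiplied by
$1+4\sum_c\alpha_cs_c(w^2-\alpha_c)^{-2}+O(s^2)$. Removing the residues of
the first-order term, we find
$\Omega_a=2\kappa_a\,dw/(w^2-\alpha_a)+dF_a+O(s^2)$, where
\[
F_a=\kappa_aw\Bigl(\frac{3s_a}{\alpha_a(w^2-\alpha_a)}
-\frac{2s_a}{(w^2-\alpha_a)^2}
-\sum_{c\ne a}\frac{4s_c}{(\alpha_c-\alpha_a)(w^2-\alpha_c)}\Bigr).
\]
Expansion at infinity gives, up to $O(s^2)$,
\begin{align*}
K_a&=\kappa_a\Bigl(1-\frac{3s_a}{2\alpha_a}
+\sum_{c\ne a}\frac{2s_c}{\alpha_c-\alpha_a}\Bigr),\\
V_a&=\kappa_a\Bigl(\alpha_a-\frac{3s_a}{2}
+\sum_{c\ne a}\frac{6\alpha_cs_c}{\alpha_c-\alpha_a}\Bigr).
\end{align*}
So $(K,s)$ are local coordinates. In these coordinates
\begin{align}
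V_a&=K_a^3+K_a\Bigl(6\sum_cs_c-3s_a\Bigr)+O(s^2),\label{V}\\
2\pi iB_{ab}&=2\log\frac{K_b-K_a}{K_b+K_a}
+\frac{4K_aK_b(s_a+s_b)}{(K_b^2-K_a^2)^2}+O(s^2)\qquad(a\ne b),\label{Bab}
\end{align}
the second formula being valid modulo $2\pi i$.

To check (\ref{Bab}), put $s_b=0$. The period is then the integral of
$\Omega_a$ from $-\kappa_b$ to $\kappa_b$, which is
$2\log\frac{\kappa_b-\kappa_a}{\kappa_b+\kappa_a}+2F_a(\kappa_b)+O(s^2)$.
Rewriting the logarithm in terms of $K$ adds
\[
\frac{4\kappa_a\kappa_b}{\alpha_b-\alpha_a}
\Bigl(\frac{K_a}{\kappa_a}-\frac{K_b}{\kappa_b}\Bigr).
\]
The terms in $s_c$ with $c\ne a,b$ cancel. With $\lambda=\alpha_b-\alpha_a$,
the coefficient of $s_a$ is
\[
\kappa_a\kappa_b\Bigl(\frac{6}{\alpha_a\lambda}-\frac4{\lambda^2}\Bigr)
+\kappa_a\kappa_b\Bigl(\frac8{\lambda^2}-\frac6{\alpha_a\lambda}\Bigr)
=\frac{4\kappa_a\kappa_b}{\lambda^2}.
\]
The coefficient of $s_b$ follows from the symmetry of $B$.

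\subsection{Solution of the period equations}

The solutions are $\Lambda$-periodic exactly when $K$ and $\tau K$ lie in
$\ZZ^g+B\ZZ^g$. For small $\delta$ the matrix $\im B$ has large diagonal
entries and bounded off-diagonal entries. Since $K$ is close to $k$, the
first condition forces $K=k$. The second reads
\begin{equation}
\tau k=Bm+n,\qquad m,n\in\ZZ^g.\label{per}
\end{equation}
The number of poles is the intersection number of the two cycles, so
$N=\sum k_am_a$. The imaginary part of (\ref{per}) gives
$m_a\im B_{aa}=(k_a+o(1))\im\tau$ as $\delta\to0$. Hence all $m_a\ge1$.

Exponentiating, (\ref{per}) becomes $s_a^{m_a}H_a(s)=q^{k_a}$, where $H_a$ is
holomorphic and $H_a(0)\ne0$. In the local coordinates
$\hat s_a=s_aH_a(s)^{1/m_a}$ its solutions are
\begin{equation}
\hat s_a=\zeta_aq^{\rho_a},\qquad\rho_a=k_a/m_a,\qquad\zeta_a^{m_a}=1.\label{sol}
\end{equation}
Conversely, for large $\im\tau$ each point (\ref{sol}) defines a smooth curve
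with $\Lambda$-periodic solutions having $N$ poles. Therefore, in a half-plane
$\im\tau>T$, the spectral curves form exactly
\begin{equation}
M_g(N)=\sum_{\substack{0<k_1<\dots<k_g,\ m_a\ge1\\ k_1m_1+\dots+k_gm_g=N}}
m_1\cdots m_g\label{M}
\end{equation}
branches, holomorphic in $\tau$. This is MacMahon's divisor sum \cite{M}. We
need it only to measure the exceptional set.

Write $\rho=\operatorname{diag}(\rho_a)$. On each branch, $V$ and
$B-\tau\rho$ are convergent power series in $q^{\rho_1},\dots,q^{\rho_g}$.

\subsection{Density of the flow}

\begin{lemma}\label{L2}
Suppose that a branch satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] Some $\rho_i$ is not a combination of the $\rho_a$, $a\ne i$, with
nonnegative integer coefficients.
\item[(b)] The numbers $(k_b+k_a)/(k_b-k_a)$, $a<b$, are multiplicatively
independent.
\end{enumerate}
Then $r=g$ on this branch for all but countably many $\tau$.
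\end{lemma}

\begin{proof}
Map $H_1(\Gamma,\QQ)=\QQ^{2g}$ to $\CC^g$ by $(n,m)\mapsto n+Bm$. Call a
rational subspace of dimension $2d$ admissible at $\tau$ if the complex span
of its image has dimension $d$ and contains $K$ and $V$. These subspaces
correspond to the abelian subvarieties containing $\mathcal B$.

The span always has dimension at least $d$, so admissibility is a closed
analytic condition on $\tau$. There are countably many rational subspaces. If
$r<g$ for uncountably many $\tau$, some proper subspace is therefore
admissible for all $\tau$. Let $\mathcal H$ be the smallest subspace
admissible for all $\tau$, and let $2d$ be its dimension. We must show that
$d=g$.

Let $M=m_1\cdots m_g$. The shift $\tau\mapsto\tau+M$ preserves the curve and
replaces $B$ by $B+M\rho$. By minimality, $\mathcal H$ is invariant under
$\nu:(n,m)\mapsto(\rho m,0)$. So is its symplectic complement
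$\mathcal H^\perp$, and $\QQ^{2g}=\mathcal H\oplus\mathcal H^\perp$. Since
$\nu^2=0$ and $\nu$ has rank $g$, its rank on $\mathcal H$ is $d$.

Thus $\nu\mathcal H=Z\times0\subset\mathcal H$, where $Z\subset\QQ^g$ has
dimension $d$. The complex span of the image of $\mathcal H$ must then be the
constant space $Z_\CC$. For $x\in Z$ there is a rational $n$ with
$(n,\rho^{-1}x)\in\mathcal H$, so that $n+B\rho^{-1}x\in Z_\CC$ for all
$\tau$. Consequently
\begin{equation}
k,\ V(\tau)\in Z_\CC,\qquad
\frac{dB}{d\tau}\,\rho^{-1}Z\subset Z_\CC,\qquad
(\im B)\,\rho^{-1}Z\subset Z_\CC.\label{Z}
\end{equation}
In particular, every coefficient of the $q$-expansion of $V$ lies in $Z_\CC$.
By (\ref{V}) the constant term is the vector $(k_a^3)$. We write $e_a$ for
the standard basis of $\QQ^g$.

Assume (a). The only monomial in the $\hat s_a$ that contributes to
$q^{\rho_i}$ is $\hat s_i$. By (\ref{V}), the coefficient of $q^{\rho_i}$ in
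$V$ is a nonzero multiple of $2k-k_ie_i$. Hence $e_i\in Z$.

Put $\lambda_a=k_a^2-k_i^2$. By (\ref{Bab}), the coefficient of $q^{\rho_i}$
in $dB/d\tau$ is a nonzero multiple of a matrix $S$ with
$S_{ai}=S_{ia}=k_ak_i/\lambda_a^2$ for $a\ne i$, whose other off-diagonal
entries vanish. Differentiating (\ref{per}) gives $Sm=0$, and so
$S_{aa}=-k_ak_im_i/(m_a\lambda_a^2)$ for $a\ne i$. For $x\in Z$ with $x_i=0$
we get
\[
(S\rho^{-1}x)_a=-k_im_i\,\lambda_a^{-2}x_a\qquad(a\ne i).
\]
The space $Z/\QQ e_i$ is therefore invariant under coordinatewise
multiplication by $\lambda_a^{-2}$. It contains $(k_a)$ and $(k_a\lambda_a)$,
hence all the vectors $(k_a\lambda_a^{-l})$ with $l\ge0$. The $\lambda_a$,
$a\ne i$, are distinct and nonzero, so these vectors span $\QQ^{g-1}$. Thus
$d=g$.

Assume (b). We have $\im B=\rho\im\tau+L+o(1)$ as $\im\tau\to\infty$. Here
$Lm=0$ by (\ref{per}), and
$\pi L_{ab}=\log\frac{k_b+k_a}{k_b-k_a}$ for $a<b$ by (\ref{Bab}). Applying
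(\ref{Z}) to the vector $(k_a^3)$ gives
\[
\sum_{a<b}L_{ab}\,(k_b^2-k_a^2)(m_be_a-m_ae_b)\in Z_\CC.
\]
The $L_{ab}$ are linearly independent over $\QQ$ and $Z$ is rational. So $Z$
contains every $m_be_a-m_ae_b$. These vectors span the hyperplane orthogonal
to $m$. Since $k\in Z$ and $k\cdot m=N\ne0$, again $d=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
After scaling, any two lattices with transcendental $j$-invariant have
invariants $(g_2,g_3)$ that are conjugate under an automorphism of the field
$\CC$. A potential is a rational function of $\wp$ and $\wp'$. Its spectral
curve, the Jacobian and the vectors (\ref{uv}) are defined algebraically. So
the automorphism gives a bijection of spectral curves that preserves $g$,
$N$, $r$ and the index of $\Lambda$ in the full period lattice. It is
therefore enough to treat one $\tau$ with $j(\tau)$ transcendental. We choose
it with $\im\tau>T$ and outside the countable sets of Lemma~\ref{L2}.

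(i) In (\ref{M}) take $k=(1,\dots,g)$ and $N/(2g^2)\le m_a\le N/g^2$ for
$a\ge2$. Then $m_1\ge N/4$, and these terms give $M_g(N)\ge c_gN^{2g-1}$ for
large $N$.

Suppose (a) fails. Then each minimal generator of the additive semigroup
generated by the $\rho_a$ occurs at least twice among the $\rho_a$. So there
are $p\le g/2$ minimal generators $\rho_{a_1},\dots,\rho_{a_p}$. Every
$\rho_a$ is an integer combination of them, and hence $m_a$ divides
$k_am_{a_1}\cdots m_{a_p}$. By the divisor bound, for given $k$ there are
$O(N^{\lfloor g/2\rfloor+\varepsilon})$ such vectors $m$. Each gives
$m_1\cdots m_g\le N^g/(k_1\cdots k_g)$ curves. Summation over $k$ costs a
factor of at most $(1+\log N)^g$, which proves (i).

(ii) Take $k=(1,\dots,g-1,N-g(g-1)/2)$ and $m=(1,\dots,1)$. Condition (a)
holds with $i=1$. Since $k_1=m_1=1$, the cycles $(k,0)$ and $(n,m)$ span a
saturated sublattice of $\ZZ^{2g}$. So $\Lambda$ is the full period lattice.

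(iii) The Lam\'e curve is smooth for rectangular lattices, hence for
transcendental $j$. It has $N=g(g+1)/2$, and for this $N$ the curve in (ii)
is the only one. For $g=3$ and $N\le8$ the smallest $\rho_a$ occurs only
once, so that (a) holds, except when $k=(1,2,3)$ and $m=(1,2,1)$. In that
case the numbers in (b) are $3$, $2$ and $5$.
\end{proof}

\section{The dynamics of the poles}\label{secC}

From now on $\Lambda$ is arbitrary and is the full period lattice. We work in
the rest frame.

\subsection{Collisions}\label{secCA}

By (\ref{ord}), the covering (\ref{f}) is unramified outside $W_{g-2}$. Its
branch locus is the irreducible divisor $\Delta=f(W_{g-2})$. Let
$G\subset\mathfrak S_N$ be its monodromy group over $A\setminus\Delta$.

\begin{lemma}\label{L3}
The monodromy around $\Delta$ is a $3$-cycle, and $G\supset\Alt_N$. The map
$\Delta\to J/\mathcal B$ is surjective.
\end{lemma}

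\begin{proof}
Let $\xi=\sum_{j=1}^{g-2}(P_j-\infty)$ be a general point of $W_{g-2}$. A
differential $h(E)\,dE/y$ vanishes on $T_\xi W_{g-2}$ when all
$h(\mu_j)=0$. By (\ref{uv}) it vanishes on $u$ when $\deg h\le g-2$, and on
both $u$ and $v$ when $\deg h\le g-3$. So $T_\xi W_{g-2}$, $u$ and $v$ span
the tangent space of $J$, which proves the last assertion. We also see that
the conormal line of $\Delta$ at $f(\xi)$ is spanned by
$\prod_j(E-\mu_j)\,dE/y$.

Suppose that a general point of $\Delta$ has two preimages $\xi\ne\xi'$ in
$W_{g-2}$. They give the same conormal line. Hence $\xi'$ is obtained from
$\xi$ by applying the hyperelliptic involution to the points $P_j$ with $j$
in some nonempty set $I$. Then
$\xi-\xi'=2\sum_{j\in I}(P_j-\infty)\in X$. For one choice of $I$ this holds
identically in the $P_j$. Varying one of them shows that $\Gamma\to J/X$ is
constant, which is impossible for $g\ge2$.

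A general fibre over $\Delta$ thus has exactly one multiple point. Its
multiplicity is $3$ by (\ref{ord}), and $\Theta$ is smooth there by Riemann's
singularity theorem. So the local monodromy is a $3$-cycle.

The group $G$ is transitive because $\Theta$ is irreducible. Suppose that it
has a nontrivial system of blocks. A $3$-cycle cannot move a block, since
that would move at least four points. So the covering of $A\setminus\Delta$
formed by the blocks is unramified along $\Delta$. By purity of the branch
locus it extends to a connected \'etale covering of $A$ of degree greater
than one. The map $\Gamma^{g-1}\to\Theta\to A$ factors through this covering.
But $H_1(\Gamma,\ZZ)=H_1(J,\ZZ)\to H_1(A,\ZZ)$ is onto, because $X$ is
connected. This contradiction shows that $G$ is primitive. By Jordan's
theorem, a primitive group containing a $3$-cycle contains $\Alt_N$.
\end{proof}

\subsection{Monodromy in time}

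The line $t\mapsto D+tv$ is Zariski dense in a fibre $F$ of
$A\to J/\mathcal B$. Choose a nonempty Zariski open subset of $J/\mathcal B$
with two properties. First, $A\setminus\Delta$ is a topological fibre bundle
over it \cite{Ve}. Second, each fibre over it meets $\Delta$ transversally at
a point where Lemma~\ref{L3} gives a $3$-cycle; this is possible by the last
assertion of that lemma. The phases in Theorem~\ref{T1} are those lying over
this subset. If $r=g$, then $J/\mathcal B$ is a point and every phase is
allowed.

By the homotopy sequence of the bundle, the monodromy group $G_F$ over
$F\setminus\Delta$ is normal in $G$. It contains a $3$-cycle, so
$G_F\supset\Alt_N$.

Let $H\subset G_F$ be the monodromy group of the poles in the $t$-plane. Let
$\widetilde F\to F$ be the normalized Galois covering with group $G_F$. The
line lifts to a holomorphic map to $\widetilde F/H$ outside the discrete set
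of collision times. Since $\widetilde F/H\to F$ is finite, the lift extends
to an entire curve, and this curve is Zariski dense.

We now use the following theorem. If a normal projective variety is finite
and surjective over an abelian variety and contains a Zariski dense entire
curve, then it is \'etale over that abelian variety. Indeed, its Kodaira
dimension is zero by \cite{NWY}, and \cite{KV} then applies.

Thus $\widetilde F/H\to F$ is \'etale. So $H$ contains a $3$-cycle together
with all its conjugates in $G_F$, and $H\supset\Alt_N$.

Conversely, $H$ is generated by small loops around the collision times. The
image of such a loop lies in a ball in $A$, so it is a product of meridians
of $\Delta$ and their inverses. By Lemma~\ref{L3} it gives an even
permutation. Hence $H=\Alt_N$, which proves Theorem~\ref{T1}(i).

\subsection{The order of the equation for one pole}

Let $\mathcal P\subset X'$ be the Zariski closure of the line $\CC v$. Then
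$X\times\mathcal P\to\mathcal B$ is an isogeny and $\dim\mathcal P=r-1$. The
divisor
\[
\mathcal S=\{(x,b)\in X\times\mathcal P:\ D+x+b\in\Theta\}
\]
is ample and is finite over $\mathcal P$. It is irreducible by part (i). The
constant vector field $v$ on $\mathcal P$ lifts to $\mathcal S$. Its
trajectories have the form $(\varphi(t),b+tv)$, and each of them is Zariski
dense in $\mathcal S$. In particular, $\wp(\varphi)$ and all derivatives
$\dot\varphi,\ddot\varphi,\dots$ are rational functions on $\mathcal S$.
Since $\dim\mathcal S=r-1$, the equation in (ii) exists.

We claim that the field $\CC(\dot\varphi,\ddot\varphi,\dots)$ has
transcendence degree $r-1$. Otherwise, through a general point $p_0$ of
$\mathcal S$ there passes a germ of a curve on which all these derivatives
are constant. For $p$ on this germ, Taylor's formula shows that the
trajectory through $p$ is the translate by $p-p_0$ of the trajectory through
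$p_0$. Taking Zariski closures gives $\mathcal S+(p-p_0)=\mathcal S$. But an
ample divisor is invariant under only finitely many translations. This proves
the claim.

The line $t\mapsto(t,tv)$ is Zariski dense in $\CC\times\mathcal P$, because
$\CC$ and $\mathcal P$ have no common nontrivial quotient as algebraic
groups. So $\CC(t,\dot\varphi,\ddot\varphi,\dots)$ has transcendence degree
$r-1$ over $\CC(t)$. This field is the same in every Galilean frame. A
nontrivial relation between $t,\wp(\varphi),\dot\varphi,\dots,\varphi^{(n)}$
would, by repeated differentiation, bound that degree by $n$. Hence
$n\ge r-1$, and (ii) is proved.

\subsection{Relations between different poles}

Let $Y\subset X^N\times\mathcal P$ be the Zariski closure of the curve
$(\varphi_1(t),\dots,\varphi_N(t),tv)$. It is irreducible and finite over
$\mathcal P$, so it has dimension $r-1$. For $(x_1,\dots,x_N,b)\in Y$, the
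fibre of $\mathcal S$ over $b$ is $\{x_1,\dots,x_N\}$.

The projection $Y\to X^N$ is finite. Indeed, suppose that it contracts a
complete curve to $(x_1,\dots,x_N)$, and let $\mathcal C$ be the image of
that curve in $\mathcal P$. For $x$ different from all $x_i$, the curve
$\{x\}\times\mathcal C$ misses $\mathcal S$. This contradicts ampleness.

The functions $\wp(\varphi_i)$ therefore generate a field of transcendence
degree $r-1$. Analytic continuation preserves algebraic relations, and
$\Alt_N$ is transitive on the subsets of any given size. This proves (iii).

For (iv), observe that the field in the statement lies in $\CC(Y)$. If (iv)
fails, Ostrowski's theorem on primitives \cite{O} gives constants, not all
zero, such that
\[
c_0t+\sum_{i<N}c_i\varphi_i=\Psi\in\CC(Y).
\]
The differentiated form of this identity holds on $Y$, and hence along every
trajectory.

Suppose that $\Psi$ is not constant. Take a general point of its polar
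divisor on the normalization of $Y$. The line $b+tv$ through the image $b$ of
this point lies in no proper subvariety of $\mathcal P$. It lifts to an arc
through the point, and $\Psi$ is unbounded along this arc. But $t$ and the
$\varphi_i$ stay bounded along it, a contradiction. So $\Psi$ is constant,
and $(c_1,\dots,c_{N-1})\ne0$.

The vectors $c\in\CC^N$ for which $\sum c_i\dot\varphi_i$ is constant form an
$\Alt_N$-module. It contains $(1,\dots,1)$ and $(c_1,\dots,c_{N-1},0)$. For
$N\ge4$ the standard representation of $\Alt_N$ is irreducible, so this
module is all of $\CC^N$. Then every $\dot\varphi_i$ is constant, contrary to
the claim proved in the previous subsection. This completes the proof of
Theorem~\ref{T1}.

\subsection{Two-gap and three-gap solutions}

For $g=2$ we always have $r=2$. The system (\ref{one}) reduces to
$\dot\varphi=4\mu-2\sigma$, $\dot\mu=8y$, and in the rest frame $\dot\varphi$
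is algebraic over $\CC(\wp(\varphi))$. This is the separation of \cite{Ko},
valid for every $N$.

For $g=3$ and transcendental $j$, every solution with $N\le8$ has $r=3$. Its
poles satisfy an equation of order two and no equation of order one. In
particular, the six poles emerging from $U(z,0)=12\wp(z)$ satisfy no equation
$\dot\varphi=X(\varphi)$ with $X$ algebraic in $\wp(\varphi)$, contrary to
\cite[Section 4.3]{Ko}. Their monodromy group is $\Alt_6$, so the values
$\wp(\varphi_i)$ cannot be expressed by radicals through meromorphic
functions of $t$.

The hypothesis on $j$ cannot be dropped. For $g_2=0$ the three-gap Lam\'e
curve has the form $y^2=-E(E^6+aE^3+b)$. It has an automorphism of order
three covering $E\mapsto e^{2\pi i/3}E$, whose invariant differentials are
the multiples of $\eta_1$. By (\ref{uv}), $v$ is tangent to the elliptic curve
fixed by this automorphism, so $r=2$. (See \cite{Sm} for solutions elliptic
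in $t$.)

\section{Conclusion}

For every lattice and a general phase, the dynamics of the poles is governed
by the integer $r$. One pole obeys an equation of order exactly $r-1$, so
first-order separation occurs exactly when $r=2$. The poles are permuted by
the full alternating group. For transcendental $j$ we have $r=g$ for almost
all spectral curves, and then the order of the system (\ref{one}) for the
$\mu_j$ cannot be reduced.

Two questions remain open. We have not decided whether $r<g$ can occur for
transcendental $j$ on a branch that violates both conditions of
Lemma~\ref{L2}. Nor have we determined the algebraic values of $j$ at which
$r$ drops.

\end{document}
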